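\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Pro}[Th]{Problem}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\0}{\boldsymbol{0}}
\newcommand{\ovl}{\overline}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Diag}{\operatorname{Diag}}

\title{\textbf{Spectral Decomposition for Real Stable Polynomials and Strongly Rayleigh Processes}}
\author{Claude}
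\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal process can be sampled by tossing one independent coin for each eigenvalue of its kernel and passing the outcome through a size-preserving doubly stochastic matrix. We prove that the same holds for every strongly Rayleigh process, with the roots of the kernel polynomial in place of the eigenvalues. This proves the majorization conjecture of Alishahi and Barzegar and gives the probabilistic interpretation of the roots that they asked for. The result comes from a Schur--Horn theorem, in all exterior powers, for arbitrary hyperbolic polynomials.

We also find where the analogy ends. In the determinantal case, the coins and the holes of the process are jointly strongly Rayleigh. We show that such a coupling always exists when there are at most three distinct roots, and need not exist when there are four. The same obstruction shows that real zero polynomials cannot always be amalgamated over a single shared variable. Finally, we extend the entropy paving property from strongly Rayleigh processes to all negatively associated processes, with error $1/(2r)$ per site for $r$ parts.
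\end{abstract}

\section{Introduction}

In 2006, Hough, Krishnapur, Peres and Vir\'ag \cite{HKPV} explained the probabilistic meaning of the spectrum of a determinantal process. Let $K$ be a positive semi-definite contraction on $\C^n$, and let $\X$ be the random subset of $[n]=\{1,\dots,n\}$ with $\prb(A\subseteq\X)=\det K_A$. For $\lambda\in[0,1]^n$, let $\I$ be the random set that contains each $j\in[n]$ independently with probability $\lambda_j$. Its law is
\[
\pi_\lambda(B)=\prod_{j\in B}\lambda_j\prod_{j\notin B}(1-\lambda_j).
\]
On a finite space, their result reads as follows.

\begin{Th}[\cite{HKPV}]\label{Th:HKPV}
If $K=U\Diag(\lambda)U^*$ with $U$ unitary, then
\[
\prb(\X=A)=\sum_{B:\,|B|=|A|}\pi_\lambda(B)\,\big|\det U[A,B]\big|^2,
\]
where $U[A,B]$ is the submatrix with rows in $A$ and columns in $B$.
\end{Th}

Thus the eigenvalues are the biases of $n$ hidden independent coins, and $\X$ is obtained from the coins through a doubly stochastic matrix.

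Determinantal processes belong to the larger class of \textit{strongly Rayleigh} processes, introduced by Borcea, Br\"and\'en and Liggett \cite{BBL}. These are the random subsets of $[n]$ whose generating polynomial $f_\X(\zv)=\E\prod_{i\in\X}z_i$ is \textit{stable}, that is, has no zero with all coordinates in the open upper half-plane $\Hp$. Such a process comes with no matrix. As a substitute, Alishahi and Barzegar \cite{AB} introduced the \textit{kernel polynomial}
\[
g_\X(\zv)=\E\prod_{i=1}^n(z_i-X_i),
\]
where $X_i$ is the indicator of $\{i\in\X\}$. The roots $\lambda_1,\dots,\lambda_n$ of $g_\X(x,\dots,x)$ lie in $[0,1]$, and in the determinantal case they are the eigenvalues of $K$. We call them the \textit{roots of} $\X$. The following question was raised in \cite{AB}.

\begin{Pro}\label{Pro:Main}
Do the roots of a strongly Rayleigh process have a probabilistic interpretation that extends Theorem~\ref{Th:HKPV}?
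\end{Pro}

Two consequences of Theorem~\ref{Th:HKPV} were known to extend. The size $|\X|$ has the law of $|\I|$ (see \cite{PP,AB}), and the Shannon entropies satisfy $H(\X)\ge H(\I)$ (see \cite{AB}). Alishahi and Barzegar conjectured that the law of $\X$ is majorized by $\pi_\lambda$, and proposed a description of a corresponding doubly stochastic matrix as the way to solve Problem~\ref{Pro:Main} \cite[Subsection 4.3]{AB}. Our main result proves the conjecture, and its proof constructs the matrix.

\begin{Th}\label{Th:Decomposition}
Let $\X$ be a strongly Rayleigh process on $[n]$ with roots $\lambda$. There is a doubly stochastic matrix $M$, indexed by the subsets of $[n]$, such that $M(B,A)=0$ for $|A|\ne|B|$ and
\[
\forall A\subseteq[n]\ :\ \prb(\X=A)=\sum_{B\subseteq[n]}\pi_\lambda(B)\,M(B,A).
\]
In particular, $\pi_\lambda$ majorizes the law of $\X$.
\end{Th}

It follows that every R\'enyi entropy of $\X$ is at least that of $\I$, and that every event consisting of $N$ configurations has probability at most the sum of the $N$ largest values of $\pi_\lambda$. These bounds are attained for every $\lambda$, by $\X=\I$. In Subsection~\ref{Subsec:Decomposition} we describe $M$ by a sampling procedure whose transition probabilities are squares of Cauchy determinants, up to explicit factors.

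Theorem~\ref{Th:Decomposition} is a consequence of a statement about polynomials in which no sign condition is needed. We write $\zv^A=\prod_{i\in A}z_i$ and $\ovl p(x)=p(x,\dots,x)$. A multi-affine polynomial is \textit{monic} if the coefficient of $z_1\cdots z_n$ is $1$.

\begin{Th}\label{Th:Stable}
Let $p(\zv)=\sum_{A\subseteq[n]}a_A\zv^{A^c}$ be a monic real stable polynomial with $\ovl p(x)=\prod_j(x+t_j)$. For every $k$, there is a doubly stochastic matrix $M_k$, indexed by the $k$-subsets of $[n]$, such that
\[
\forall A\in\tbinom{[n]}{k}\ :\ a_A=\sum_{|B|=k}t^B\,M_k(B,A).
\]
\end{Th}

If $p=\det(\Diag(\zv)+L)$ with $L$ Hermitian, this is Schur's theorem on the diagonal of the $k$-th exterior power of $L$. No such matrix is available in general: Br\"and\'en \cite{Bra11} found a multi-affine stable polynomial no power of which has a definite determinantal representation. Earlier majorization results for hyperbolic polynomials concern the roots themselves \cite{Gur}, or hyperbolic functions of the eigenvalues and principal minors of an actual matrix \cite{BKSSS,Zha}. We prove Theorem~\ref{Th:Stable} in Section~\ref{Sec:SchurHorn}, as a special case of a result for all hyperbolic polynomials. The idea is that a single derivative of $p$ can always be modeled by a matrix. The models for successive derivatives need not be compatible with one another, but the Markov kernels that they define can still be composed.

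The coupling in Theorem~\ref{Th:HKPV} has a further property. Regard the pair $(\X^c,\I)$ as a point process on two disjoint copies of $[n]$. When all $\lambda_j<1$, its generating polynomial is a multiple of
\[
\det\big(\Diag(\zv)+U\Diag(t_1w_1,\dots,t_nw_n)U^*\big),\qquad t_j=\frac{\lambda_j}{1-\lambda_j},
\]
so the pair is itself strongly Rayleigh. By continuity, this holds for all $\lambda$. We call a strongly Rayleigh process \textit{resolvable} if it can be coupled with $\I$ so that $|\X|=|\I|$ and $(\X^c,\I)$ is strongly Rayleigh. For a resolvable process one can change the biases of the coins and stay within the class, just as one can change the eigenvalues of $K$ and keep its eigenvectors. This stronger form of Problem~\ref{Pro:Main} has a negative answer, with a sharp threshold.

\begin{Th}\label{Th:Resolvable}
\begin{enumerate}
\item Every strongly Rayleigh process with at most three distinct roots is resolvable.
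\item There is a strongly Rayleigh process on eight points, with four distinct roots, that is not resolvable.
\end{enumerate}
\end{Th}

Part 2 is related to the \textit{real zero amalgamation problem} of Sawall and Schweighofer \cite{SS}, which asks when two real zero polynomials that agree on their shared variables have a common real zero extension. This is always possible when no variable is shared. They gave a counterexample with six shared variables, and Kummer and Sawall \cite{KS} gave one with two. Theorem~\ref{Th:Amalgam} below settles the remaining case by a counterexample with one shared variable.

The kernel polynomial was introduced in \cite{AB} in order to prove a paving property: the space of a strongly Rayleigh process can be divided into a bounded number of parts, on each of which the entropy per site is close to that of independent points. The proof there goes through a polynomial version of the theorem of Marcus, Spielman and Srivastava \cite{MSS}. Our last result shows that the entropy statement needs only negative association, and uses Theorem~\ref{Th:Stable} to strengthen it in the strongly Rayleigh case. Entropies are taken with natural logarithms.

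\begin{Th}\label{Th:Paving}
Let $\X$ be a negatively associated process on $[n]$ and let $r$ be a positive integer. There is a partition of $[n]$ into $r$ possibly empty parts such that, for every subset $T$ of any part,
\[
0\le\sum_{i\in T}H(X_i)-H(\X\cap T)\le\frac{|T|}{2r}.
\]
If $\X$ is strongly Rayleigh, then the same sets $T$ also satisfy
\[
\sum_{A:\,\nu_T(A)>0}\frac{\prb(\X\cap T=A)^2}{\nu_T(A)}\le e^{|T|/r},
\]
where $\nu_T$ is the product measure with the same marginals as $\X\cap T$.
\end{Th}

Theorems~\ref{Th:Decomposition} and \ref{Th:Resolvable} are proved in Section~\ref{Sec:SR}, and Theorem~\ref{Th:Paving} in Section~\ref{Sec:Paving}.

\section{Preliminaries}

We write $\1$ and $\0$ for the all-ones and zero vectors, $\partial_i$ for $\partial/\partial z_i$, and $D_v$ for the derivative in the direction $v$. A vector $x$ is \textit{majorized} by $y$ if $x=yM$ for a doubly stochastic matrix $M$. In that case $\sum_i\phi(x_i)\le\sum_i\phi(y_i)$ for every convex function $\phi$; see \cite{MOA}.

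\subsection{Stable Polynomials}

Up to the possibility of obtaining the zero polynomial, real stability is preserved by real translations, by positive scalings of the variables, by setting variables equal to each other or to real numbers, and by limits of bounded degree. See \cite{Wag} for these facts.

Let $\varphi(z)=(\alpha z+\beta)/(\gamma z+\delta)$ be a M\"obius map. For a multi-affine $p\in\C[z_1,\dots,z_n]$, put
\[
p^\varphi(\zv)=\prod_{i=1}^n(\gamma z_i+\delta)\cdot p\big(\varphi(z_1),\dots,\varphi(z_n)\big).
\]
This multi-affine polynomial is determined by $\varphi$ up to a non-zero factor, and $(p^\psi)^\chi=p^{\psi\circ\chi}$. A real M\"obius map sends $\Hp$ onto $\Hp$ or $-\Hp$, so it preserves real stability. Taking $\varphi(z)=1/z$ shows that the complement of a strongly Rayleigh process is strongly Rayleigh.

\begin{Prop}\label{Prop:StableFacts}
Let $p$ be a real stable polynomial.
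\begin{enumerate}
\item \textup{(\cite[Theorem 6.1]{COSW})} If $p$ is homogeneous, then its non-zero coefficients have the same sign.
\item \textup{(\cite[Theorem 4.5]{BBL})} If $p$ has non-negative coefficients, then its homogenization is stable.
\item \textup{(Grace--Walsh--Szeg\H{o}; see \cite{Wag})} If $p$ has degree at most $d$ in a variable $u$, then its \emph{polarization} in $u$ is stable. This is the unique polynomial that is symmetric and multi-affine in new variables $w_1,\dots,w_d$ and equals $p$ when they are all set to $u$.
\end{enumerate}
\end{Prop}

\subsection{Hyperbolic Polynomials}

A real homogeneous polynomial $h$ of degree $d$ is \textit{hyperbolic} with respect to a vector $e$ if $h(e)>0$ and, for every real vector $u$,
\[
h(xe+u)=h(e)\prod_{j=1}^d(x+t_j)
\]
with real $t_j$. These numbers are the \textit{eigenvalues} of $u$. The \textit{rank} of $u$ is the number of non-zero eigenvalues, which equals the degree of $h(e+su)$ in $s$. The \textit{closed hyperbolicity cone} $\Lambda_+(h)$ consists of the vectors with non-negative eigenvalues. A homogeneous real stable polynomial is hyperbolic with respect to every $e\ge\0$ with $h(e)>0$, and its cone contains the non-negative orthant (see \cite[Section 2]{KS}).

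\begin{Prop}[\cite{Gar}; see also \cite{Bra14}]\label{Prop:Derivative}
Let $h$ be hyperbolic with respect to $e$, and let $v\in\Lambda_+(h)$ be such that $D_vh\not\equiv0$. Then $D_vh$ is hyperbolic with respect to $e$, and $\Lambda_+(h)\subseteq\Lambda_+(D_vh)$. For every $u$, the roots of $D_vh(xe+u)$ interlace those of $h(xe+u)$.
\end{Prop}

\begin{Prop}[Gurvits; see {\cite[Section 3]{Bra11}}]\label{Prop:Rank}
For a finite family of vectors in $\Lambda_+(h)$, let $\rho(S)$ be the rank of the sum of the subfamily $S$. Then $\rho$ is increasing and submodular:
\[
\rho(S\cap S')+\rho(S\cup S')\le\rho(S)+\rho(S').
\]
\end{Prop}

\subsection{Strongly Rayleigh Processes}\label{Subsec:SRPrelim}

A point process is \textit{negatively associated} if any two increasing functions of disjoint sets of coordinates have non-positive covariance. Strongly Rayleigh processes have this property, and their restrictions are strongly Rayleigh \cite{BBL}.

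Let $\X$ be strongly Rayleigh with roots $\lambda$. By \cite[Subsection 4.1]{AB}, the polynomial $g_\X$ is real stable and
\[
\ovl{f}_\X(x)=\prod_{j=1}^n(\lambda_jx+1-\lambda_j).
\]
If all $\lambda_j<1$, then $\prb(\X=\emptyset)=\prod_j(1-\lambda_j)>0$. In that case we define the monic real stable polynomial
\begin{equation}\label{Eq:pX}
p_\X(\zv)=\sum_{A\subseteq[n]}\frac{\prb(\X=A)}{\prb(\X=\emptyset)}\,\zv^{A^c},
\qquad\text{for which}\qquad
\ovl p_\X(x)=\prod_{j=1}^n\Big(x+\frac{\lambda_j}{1-\lambda_j}\Big).
\end{equation}
Roots equal to $1$ will be handled by \textit{thinning}. Deleting each point of $\X$ independently with probability $\varepsilon\in(0,1)$ gives the generating polynomial $f_\X(\varepsilon\1+(1-\varepsilon)\zv)$. The thinned process is therefore strongly Rayleigh, with roots $(1-\varepsilon)\lambda_j$.

\section{Schur--Horn Theorem for Real Stable Polynomials}\label{Sec:SchurHorn}

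We will prove the following more general statement. Its hypotheses pass from a polynomial to its derivatives, which makes an induction possible.

\begin{Th}\label{Th:Hyperbolic}
Let $h$ be hyperbolic of degree $d$ with respect to $e$, with $h(e)=1$. Let $v_1,\dots,v_m\in\Lambda_+(h)$ have sum $e$, and let $u$ be a vector with eigenvalues $t_1,\dots,t_d$. Fix $0\le k\le d$, and for $s=(i_1,\dots,i_{d-k})\in[m]^{d-k}$ put
\[
h_s=\frac{1}{(d-k)!}\,D_{v_{i_1}}\cdots D_{v_{i_{d-k}}}h.
\]
There are numbers $T(B,s)\ge0$, for $B\in\binom{[d]}k$ and $s\in[m]^{d-k}$, such that
\begin{equation}\label{Eq:T}
\sum_sT(B,s)=1,\qquad\sum_BT(B,s)=h_s(e),\qquad\sum_Bt^B\,T(B,s)=h_s(u).
\end{equation}
\end{Th}

\subsection{A Matrix Model for One Derivative}

The realization of two interlacing sequences by a matrix and one of its compressions is classical (see \cite[9.B.3]{MOA}), and it is used in \cite{AB} to bound barrier functions. We need to know what it gives in exterior powers.

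\begin{lemma}\label{Lem:Step}
Let $t\in\R^d$, let $\omega\in\R^d$ be a unit vector, and define $\gamma_1,\dots,\gamma_{d-1}$ by
\[
\prod_{l=1}^{d-1}(x+\gamma_l)=\prod_{j=1}^d(x+t_j)\cdot\sum_{j=1}^d\frac{\omega_j^2}{x+t_j}.
\]
For $0\le k<d$, there are numbers $W(B,C)\ge0$, for $B\in\binom{[d]}k$ and $C\in\binom{[d-1]}k$, such that
\[
\sum_CW(B,C)=\sum_{j\notin B}\omega_j^2,\qquad
\sum_BW(B,C)=1,\qquad
\sum_Bt^B\,W(B,C)=\gamma^C.
\]
\end{lemma}

\begin{proof}
Put $\Delta=\Diag(t)$. Choose a real $d\times(d-1)$ matrix $O$ whose columns form an orthonormal basis of $\omega^\perp$ and for which $O^{\mathsf T}\Delta O$ is diagonal. Cramer's rule, in the basis formed by these columns and $\omega$, gives
\[
\det\big(xI+O^{\mathsf T}\Delta O\big)=\det(xI+\Delta)\cdot\omega^{\mathsf T}(xI+\Delta)^{-1}\omega.
\]
After reordering the columns, we therefore have
\[
OO^{\mathsf T}=I-\omega\omega^{\mathsf T},\qquad O^{\mathsf T}O=I,\qquad O^{\mathsf T}\Delta O=\Diag(\gamma).
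\]
Set $W(B,C)=(\det O[B,C])^2$. By the Cauchy--Binet formula, the three sums in the statement are principal minors of these three matrices, on $B$, $C$ and $C$ respectively. The first equals $1-\sum_{j\in B}\omega_j^2$, and the other two equal $1$ and $\gamma^C$.
\end{proof}

\subsection{Composing the Models: Proof of Theorems \ref{Th:Hyperbolic} and \ref{Th:Stable}}

\begin{proof}[Proof of Theorem~\ref{Th:Hyperbolic}]
We fix $k$ and use induction on $d$. If $d=k$, there is one $B$ and one $s$. Then $T=1$ satisfies \eqref{Eq:T}, because $h(e)=1$ and $h(u)=t_1\cdots t_d$.

Let $d>k$. By the interlacing in Proposition~\ref{Prop:Derivative}, for every $i\in[m]$ there is a partial fraction expansion
\begin{equation}\label{Eq:Weights}
\frac{D_{v_i}h(xe+u)}{h(xe+u)}=\sum_{j=1}^d\frac{q_{ij}}{x+t_j},\qquad q_{ij}\ge0.
\end{equation}
When an eigenvalue is repeated, we divide its residue equally among the corresponding indices $j$. Since $\sum_iv_i=e$, the sum of the left sides over $i$ is the logarithmic derivative of $h(xe+u)$ in $x$. Hence
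\begin{equation}\label{Eq:ColumnSums}
\forall j\in[d]\ :\ \sum_{i=1}^mq_{ij}=1.
\end{equation}

Put $\tau_i=\sum_jq_{ij}$. Letting $x\to\infty$ in \eqref{Eq:Weights} shows that $\tau_i=D_{v_i}h(e)$. If $\tau_i=0$, then $D_{v_i}h\equiv0$ by Proposition~\ref{Prop:Derivative}. In this case we set $T(B,s)=0$ for all $s$ that begin with $i$, and the last two identities in \eqref{Eq:T} hold for these $s$.

If $\tau_i>0$, put $h^{(i)}=\tau_i^{-1}D_{v_i}h$. This polynomial has degree $d-1$ and satisfies the hypotheses of the theorem, with the same $e$ and $v_1,\dots,v_m$. Let $\gamma^{(i)}$ be the vector of eigenvalues of $u$ with respect to $h^{(i)}$, and let $T_i$ be given by the induction hypothesis. By \eqref{Eq:Weights}, Lemma~\ref{Lem:Step} applies with $\omega_j=\sqrt{q_{ij}/\tau_i}$ and $\gamma=\gamma^{(i)}$. Let $W_i$ be the resulting array, and define
\[
T\big(B,(i,s')\big)=\frac{\tau_i}{d-k}\sum_CW_i(B,C)\,T_i(C,s'),\qquad s'\in[m]^{d-k-1}.
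\]
By Lemma~\ref{Lem:Step} and \eqref{Eq:ColumnSums},
\[
\sum_sT(B,s)=\frac1{d-k}\sum_{i=1}^m\sum_{j\notin B}q_{ij}=1.
\]
For $s=(i,s')$ with $\tau_i>0$, we have $h_s=\frac{\tau_i}{d-k}h^{(i)}_{s'}$. The other two identities of the lemma now give
\begin{align*}
\sum_BT(B,s)&=\frac{\tau_i}{d-k}\sum_CT_i(C,s')=h_s(e),\\
\sum_Bt^B\,T(B,s)&=\frac{\tau_i}{d-k}\sum_C\big(\gamma^{(i)}\big)^C\,T_i(C,s')=h_s(u).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Stable}]
Let $h(\zv,y)=\sum_Aa_Ay^{|A|}\zv^{A^c}$ and $e=(\1,0)$. For real $\zv$ and $y$, the polynomial $h(x\1+\zv,y)$ equals $y^np\big((x\1+\zv)/y\big)$ if $y\ne0$, and $\prod_i(x+z_i)$ if $y=0$. In both cases it is real rooted, so $h$ is hyperbolic with respect to $e$, and $h(e)=1$.

Let $v_1,\dots,v_n$ be the first $n$ coordinate vectors. Each has eigenvalues $1,0,\dots,0$, and their sum is $e$. The vector $u=(\0,1)$ has eigenvalues $t_1,\dots,t_n$. Let $T$ be given by Theorem~\ref{Th:Hyperbolic}.

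If $s$ has a repeated entry, then $h_s=0$, and so $T(\cdot,s)=0$. Otherwise $s$ is an ordering of $A^c$ for some $k$-set $A$, and
\[
h_s(e)=\frac1{(n-k)!},\qquad h_s(u)=\frac{a_A}{(n-k)!}.
\]
Let $M_k(B,A)$ be the sum of $T(B,s)$ over the $(n-k)!$ orderings $s$ of $A^c$. The three identities in \eqref{Eq:T} say that $M_k$ has the required properties.
\end{proof}

\section{Spectral Decomposition for Strongly Rayleigh Processes}\label{Sec:SR}

\subsection{Proof of the Decomposition Theorem}\label{Subsec:Decomposition}

\begin{proof}[Proof of Theorem~\ref{Th:Decomposition}]
Suppose first that all $\lambda_j<1$. Apply Theorem~\ref{Th:Stable} to the polynomial $p_\X$ of \eqref{Eq:pX}, and let $M$ be the direct sum of $M_0,\dots,M_n$. With $t_j=\lambda_j/(1-\lambda_j)$, we have $\prb(\X=\emptyset)\,t^B=\pi_\lambda(B)$. This gives the required identity.

In general, apply this case to the thinnings of $\X$ and let $\varepsilon\to0$. The matrices lie in a compact set, and every limit point has the required properties.
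\end{proof}

Unwinding the induction gives a sampling procedure. Assume that all $\lambda_j<1$. Observe that $\partial_ip_\X$ is the polynomial \eqref{Eq:pX} of the process on $[n]\setminus\{i\}$ obtained by conditioning on $i\notin\X$. The state of the procedure consists of a set $S\subseteq[n]$ and a set $B$ of indices of roots of the process on $S$ obtained by conditioning on $\X\subseteq S$.
\begin{enumerate}
\item Toss the coins, and start with $S=[n]$ and $B=\I$.
\item If $|S|=|B|$, stop and output $S$.
\item Otherwise, compute the weights $q_{ij}$ of \eqref{Eq:Weights} for the current process, and choose $i\in S$ with probability $\sum_{j\notin B}q_{ij}/(|S|-|B|)$.
\item Choose $C$ with probability proportional to $W_i(B,C)$. Replace $(S,B)$ by $(S\setminus\{i\},C)$ and return to step 2.
\end{enumerate}
The output has the law of $\X$, and $M(B,A)$ is the probability of the output $A$ when the procedure starts from $B$.

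For a determinantal process with simple eigenvalues, the initial weights are $q_{ij}=|U_{ij}|^2$. So the $q_{ij}$ play the part of the squared entries of eigenvectors. When the $t_j$ are distinct and the $q_{ij}$ are positive, the $l$-th column of the matrix $O$ in Lemma~\ref{Lem:Step} is proportional to $(\Delta-\gamma_lI)^{-1}\omega$. The weights in step 4 are then
\[
W_i(B,C)=\prod_{j\in B}q_{ij}\cdot\prod_{l\in C}\bigg(\sum_j\frac{q_{ij}}{(t_j-\gamma_l)^2}\bigg)^{-1}\cdot\bigg(\det\Big[\frac1{t_j-\gamma_l}\Big]_{j\in B,\,l\in C}\bigg)^2,\qquad\gamma=\gamma^{(i)}.
\]

\subsection{Three Distinct Roots}

Any three points can be moved to any other three by a M\"obius map. We use this to vary the roots of a stable polynomial. The link between M\"obius invariance and zero-freeness on circular regions appears in Ruelle's work on Grace-like polynomials \cite{Rue}.

\begin{lemma}\label{Lem:Disc}
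Let $p$ be a monic multi-affine real stable polynomial in $n\ge1$ variables, and let $\varphi$ be a complex M\"obius map. If the closure of $\varphi(\Hp)$ in the Riemann sphere contains no root of $\ovl p$, then $p^\varphi$ is stable.
\end{lemma}

\begin{proof}
Put $\Omega=\varphi(\Hp)$. If $\Omega$ misses the circle $\R\cup\{\infty\}$, then it lies in $\Hp$ or in $-\Hp$, and the claim is clear. Otherwise, since its closure misses the real roots of $\ovl p$, it meets this circle in an open arc with two distinct endpoints.

Let $\psi$ be a real M\"obius map that sends $(0,\infty)$ onto this arc. Then $\Omega'=\psi^{-1}(\Omega)$ is an open half-plane that contains $1$ and has $0$ on its boundary. The polynomial $q=p^\psi$ is real stable. The map $\psi^{-1}$ sends the roots of $\ovl p$ into $(-\infty,0)$, so $\ovl q$ has degree $n$ and negative roots. We may therefore normalize $q$ to be monic, and by Theorem~\ref{Th:Stable} its coefficients are then positive.

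By part 2 of Proposition~\ref{Prop:StableFacts}, the homogenization of $q$ is stable. Being homogeneous, it has no zero in $(\Omega')^{n+1}$ either. Setting the homogenizing variable to $1$, we see that $q$ has no zero in $(\Omega')^n$. Hence $p^\varphi=q^{\psi^{-1}\circ\varphi}$ is stable.
\end{proof}

\begin{Prop}\label{Prop:Three}
Let $p$ be a monic multi-affine real stable polynomial with $\ovl p(x)=\prod_{l=1}^3(x+\theta_l)^{d_l}$, where the $\theta_l$ are distinct real numbers and $d_l\ge0$. There is a real stable polynomial $G(\zv,u_1,u_2,u_3)$, homogeneous of degree $n$, multi-affine in $\zv$ and of degree at most $d_l$ in $u_l$, such that
\[
G(\zv,\theta)=p(\zv)\qquad\text{and}\qquad G(x\1,u)=\prod_{l=1}^3(x+u_l)^{d_l}.
\]
\end{Prop}

\begin{proof}
For $u\in\C^3$ with distinct entries, let $\varphi_u(z)=(\alpha z+\beta)/(\gamma z+\delta)$ be the M\"obius map with $\varphi_u(-u_l)=-\theta_l$ for $l=1,2,3$. By the cross-ratio formula, we may take $\alpha,\beta,\gamma,\delta$ to be real polynomials in $u$.

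The polynomial $\alpha x+\beta+\theta_l(\gamma x+\delta)$ is non-zero and vanishes at $-u_l$. It therefore equals $(\alpha+\theta_l\gamma)(x+u_l)$, with $\alpha+\theta_l\gamma\ne0$. Define
\[
G(\zv,u)=p^{\varphi_u}(\zv)\prod_{l=1}^3(\alpha+\theta_l\gamma)^{-d_l}.
\]
Then $G(x\1,u)=\prod_l(x+u_l)^{d_l}$, and in particular $G(\cdot,u)$ is monic. Since $\varphi_\theta$ is the identity and $\varphi_{su}(z)=\varphi_u(z/s)$, we have $G(\zv,\theta)=p(\zv)$ and $G(s\zv,su)=s^nG(\zv,u)$.

The coefficients of $G(\cdot,u)$ are real rational functions of $u$, with poles only along the planes $u_l=u_{l'}$. For real $u$ outside these planes, $G(\cdot,u)$ is real stable. By Theorem~\ref{Th:Stable}, its coefficients are then bounded in absolute value by $\prod_l(1+|u_l|)^{d_l}$. A pole along one of the planes would make a coefficient unbounded near a generic real point of that plane. Thus the coefficients are polynomials, and the same bound shows that their degree in $u_l$ is at most $d_l$.

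Finally, let $u\in\Hp^3$ have distinct entries. The points $-u_l$ lie outside the closure of $\Hp$, so the points $-\theta_l$ lie outside the closure of $\varphi_u(\Hp)$. By Lemma~\ref{Lem:Disc}, $G(\cdot,u)$ is stable. A limit of monic stable polynomials is stable, so this holds for all $u\in\Hp^3$. Hence $G$ is stable.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{Th:Resolvable}]
Thinning does not change the number of distinct roots, and a limit of strongly Rayleigh couplings is strongly Rayleigh. We may therefore assume that all $\lambda_j<1$. Put $t_j=\lambda_j/(1-\lambda_j)$.

Apply Proposition~\ref{Prop:Three} to $p_\X$, and polarize each $u_l$ into the $d_l$ variables $w_j$ with $t_j=\theta_l$. By Proposition~\ref{Prop:StableFacts}, the resulting polynomial $\widetilde G(\zv,\wv)$ is stable and has non-negative coefficients. It is multi-affine and homogeneous of degree $n$, and it satisfies $\widetilde G(\zv,t)=p_\X(\zv)$ and $\widetilde G(\1,\wv)=\prod_j(1+w_j)$. Consider the stable polynomial
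\[
F(\zv,\wv)=\prb(\X=\emptyset)\,\widetilde G(\zv,t_1w_1,\dots,t_nw_n).
\]
We have $F(\zv,\1)=\E\,\zv^{\X^c}$ and $F(\1,\wv)=\E\,\wv^{\I}$. So $F$ is the generating polynomial of a strongly Rayleigh coupling of $\X^c$ and $\I$. Its homogeneity means that $|\X|=|\I|$.
\end{proof}

\subsection{Four Distinct Roots}

The \textit{V\'amos matroid} has ground set $[8]$, divided into the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ and $\{7,8\}$. Its bases are $\{5,6,7,8\}$ and all the $4$-sets that are not unions of two pairs. Wagner and Wei \cite{WW} proved that
\[
V(\yv)=\sum_{B\text{ a basis}}\yv^B
\]
is stable. Br\"and\'en \cite{Bra11} used the failure of Ingleton's inequality in this matroid as an obstruction to determinantal representations, and Kummer and Sawall \cite{KS} used polymatroids as an obstruction to amalgamation. We build on both ideas. The new point is that a single ``eigenvector'' of a suitable pencil would be a common point of the lines spanned by the first two pairs, and the V\'amos matroid admits no such point.

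Let $a,b,c,d\in\R^8$ be the indicator vectors of the four pairs, in the above order, and let $e$ be the indicator vector of $[5]$. The bases contained in $[5]$ consist of the element $5$ and any three elements of $[4]$. Consequently,
\begin{equation}\label{Eq:Pencil}
V(x_0e+xa)=4x_0^2\,(x_0+x)(x_0+x/2).
\end{equation}

A real polynomial is a \textit{real zero polynomial} if it does not vanish at the origin and has only real roots on every real line through the origin. Define
\[
P(x,\yv)=\tfrac14V(e+xa+\yv),\qquad Q(x,w)=(1+x)(1+x/2+w).
\]
Both are real zero polynomials, the first because $V$ is hyperbolic with respect to $e$. By \eqref{Eq:Pencil}, we have $P(x,\0)=Q(x,0)$.

\begin{Th}\label{Th:Amalgam}
There is no real zero polynomial $R(x,\yv,w)$, of any degree, such that $R(x,\yv,0)=P(x,\yv)$ and $R(x,\0,w)=Q(x,w)$.
\end{Th}

\begin{proof}
Suppose that $R$ exists, and let $N\ge4$ be its degree. Its homogenization $h(x_0,x,\yv,w)$ is hyperbolic with respect to the coordinate vector $o$ of $x_0$, and
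\begin{align}
h(x_0,x,\yv,0)&=\tfrac14\,x_0^{N-4}\,V(x_0e+xa+\yv),\label{Eq:SideP}\\
h(x_0,x,\0,w)&=x_0^{N-2}\,(x_0+x)(x_0+x/2+w).\label{Eq:SideQ}
\end{align}
Let $\xi$ and $v$ be the coordinate vectors of $x$ and $w$, and put $\eta=o-\xi$. We regard $a,b,c,d$ as vectors in the $\yv$-coordinates. By \eqref{Eq:SideP} and \eqref{Eq:SideQ}, the seven vectors $a,b,c,d,\xi,\eta,v$ belong to $\Lambda_+(h)$. Let $\rho$ be their rank function, as in Proposition~\ref{Prop:Rank}.

We first read off some values of $\rho$. Since $[5]$ contains a basis, for $\yv\ge\0$ the degree of $V(e+s\yv)$ in $s$ is the matroid rank of the support of $\yv$. Hence \eqref{Eq:SideP} gives
\begin{gather*}
\rho(a)=\rho(b)=\rho(a,\xi)=2,\\
\rho(a,b)=\rho(a,c)=\rho(a,d)=\rho(b,c)=\rho(b,d)=3,\\
\rho(c,d)=\rho(a,b,c)=\rho(a,b,d)=4.
\end{gather*}
From \eqref{Eq:SideQ} we get
\[
\rho(v)=1,\qquad\rho(\xi)=\rho(\xi,v)=2,\qquad\rho(\eta)=\rho(\eta,v)=N-1.
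\]
Moreover, $h(\eta+b)=\frac14V(e-a+b)=0$, because $e-a+b$ has only three non-zero entries. On the other hand, $h(\eta+a+b)=\frac14V(e+b)>0$. Thus
\[
\rho(\eta,b)=N-1,\qquad\rho(\eta,a,b)=N.
\]

Say that a family \textit{spans} a vector if adding the vector does not increase $\rho$. By submodularity, every larger family then spans that vector too. Since $a$ spans $\xi$ and $\xi$ spans $v$, the vector $a$ spans $v$. Also, $\eta$ spans both $b$ and $v$. Therefore
\[
\rho(b,v)\le\rho(\eta,b,v)+\rho(a,b,v)-\rho(\eta,a,b,v)=(N-1)+3-N=2,
\]
so $b$ spans $v$ as well. It follows that
\[
\rho(c,v)\le\rho(a,c,v)+\rho(b,c,v)-\rho(a,b,c,v)=3+3-4=2,
\]
and in the same way $\rho(d,v)\le2$. We arrive at the contradiction
\[
4\le\rho(c,d,v)\le\rho(c,v)+\rho(d,v)-\rho(v)\le3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{Th:Resolvable}]
For $\varepsilon>0$, put $e_\varepsilon=(1,1,1,1,1,\varepsilon,\varepsilon,\varepsilon)$ and $E_\varepsilon=\Diag(e_\varepsilon)$. The polynomial
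\[
f_\varepsilon(\zv)=\frac{V(E_\varepsilon\zv+a)}{V(e_\varepsilon+a)}
\]
is multi-affine and stable, has non-negative coefficients, and equals $1$ at $\1$. It is thus the generating polynomial of a strongly Rayleigh process $\X_\varepsilon$ on $[8]$. Every basis has at least two elements outside $\{1,2\}$, so
\[
V(xe_\varepsilon+a)=V(e_\varepsilon)\,x^2(x+\alpha_\varepsilon)(x+\beta_\varepsilon)
\]
with real $\alpha_\varepsilon\ge\beta_\varepsilon$. By \eqref{Eq:Pencil}, we have $\alpha_\varepsilon\to1$ and $\beta_\varepsilon\to1/2$ as $\varepsilon\to0$. The roots of $\X_\varepsilon$ are
\[
\lambda=\Big(\frac1{1+\alpha_\varepsilon},\ \frac1{1+\beta_\varepsilon},\ 1,1,0,0,0,0\Big),
\]
and they take four distinct values when $\varepsilon$ is small. We claim that $\X_\varepsilon$ is not resolvable for any sufficiently small $\varepsilon$.

Suppose that it is resolvable along a sequence $\varepsilon\to0$. Taking complements, the pair $(\X_\varepsilon,\I^c)$ is strongly Rayleigh, and so is its restriction $(\X_\varepsilon,\{1,2\}\setminus\I)$. Let $F_\varepsilon(\zv,w_1,w_2)$ be the generating polynomial of this restriction. It is homogeneous of degree $4$, because $|\X_\varepsilon|=|\I|=2+|\I\cap\{1,2\}|$. Put
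\[
G_\varepsilon(\yv,w_1,w_2)=V(e_\varepsilon+a)\,F_\varepsilon(E_\varepsilon^{-1}\yv,w_1,w_2).
\]
The two marginals of the coupling, together with homogeneity, give
\[
G_\varepsilon(\yv,x,x)=V(\yv+xa),\qquad
G_\varepsilon(e_\varepsilon,w_1,w_2)=V(e_\varepsilon)(1+\alpha_\varepsilon w_1)(1+\beta_\varepsilon w_2).
\]
The coefficients of $G_\varepsilon$ are non-negative, and their sum $V(\1+a)$ does not depend on $\varepsilon$. A subsequence therefore converges to a homogeneous real stable polynomial $G$ with
\[
G(\yv,x,x)=V(\yv+xa),\qquad G(e,w_1,w_2)=4(1+w_1)(1+w_2/2).
\]
Since $G(e,0,0)>0$, the polynomial $G$ is hyperbolic with respect to $(e,0,0)$. Hence
\[
R(x,\yv,w)=\tfrac14\,G(e+\yv,\ x,\ x+2w)
\]
is a real zero polynomial. It satisfies $R(x,\yv,0)=P$ and $R(x,\0,w)=Q$, contrary to Theorem~\ref{Th:Amalgam}.
\end{proof}

\begin{Rem}
Two refinements of Theorem~\ref{Th:Decomposition} are left open. We do not know whether each row of $M$ can be taken to be a strongly Rayleigh measure; Theorem~\ref{Th:Resolvable} only rules out the joint property. We also do not know whether $\X$ always has the law of $\sigma(\I)$ for a random permutation $\sigma$ of $[n]$ that is independent of $\I$. For determinantal processes, the latter question is related to the Schur--Horn property studied in \cite{BKSSS} and to the coupling problem in \cite[Question 10.1]{Lyo}.
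\end{Rem}

\section{Paving Property for Negatively Associated Processes}\label{Sec:Paving}

Let $\X$ be negatively associated. Deterministic coordinates contribute nothing to the quantities bounded in Theorem~\ref{Th:Paving}, so we assume that there are none. Put $m_i=\E X_i$ and $\sigma_i=\sqrt{m_i(1-m_i)}$, and define a non-negative symmetric matrix $C=(c_{ij})$ by
\[
c_{ii}=0,\qquad c_{ij}=-\frac{\cov(X_i,X_j)}{\sigma_i\sigma_j}\quad(i\ne j).
\]
For $T\subseteq[n]$, write $c(T)=\sum_{i,j\in T}c_{ij}$. We bound both quantities in Theorem~\ref{Th:Paving} in terms of $c(T)$, and then pave the matrix $C$. The first bound uses Newman's device \cite{New} of making a function increasing by adding a linear one.

\begin{lemma}\label{Lem:Entropy}
For every $T\subseteq[n]$, we have $0\le\sum_{i\in T}H(X_i)-H(\X\cap T)\le c(T)/2$.
\end{lemma}

\begin{proof}
Label $T$ as $\{1,\dots,k\}$ so that $\sigma_1\le\dots\le\sigma_k$. Fix $i$, and choose $\psi:\{0,1\}^{i-1}\to[0,1]$ such that $\Psi=\psi(X_1,\dots,X_{i-1})$ equals $\E[X_i\mid X_1,\dots,X_{i-1}]$. The function $\psi(x)+\sum_{j<i}x_j$ is increasing. By negative association,
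\[
\E(\Psi-m_i)^2=\cov(X_i,\Psi)\le-\sum_{j<i}\cov(X_i,X_j)\le\sigma_i^2\sum_{j<i}c_{ij}.
\]
The inequality $\log y\le y-1$ shows that the relative entropy of $\mathrm{Bernoulli}(s)$ with respect to $\mathrm{Bernoulli}(m_i)$ is at most $(s-m_i)^2/\sigma_i^2$. Setting $s=\Psi$ and taking expectations, we get
\[
0\le H(X_i)-H(X_i\mid X_1,\dots,X_{i-1})\le\sum_{j<i}c_{ij}.
\]
The lemma follows by summing over $i$.
\end{proof}

\begin{lemma}\label{Lem:ChiSquare}
If $\X$ is strongly Rayleigh, then $\sum_{A\subseteq T}\prb(\X\cap T=A)^2/\nu_T(A)\le e^{c(T)}$ for every $T\subseteq[n]$.
\end{lemma}

\begin{proof}
Put $Y_i=(X_i-m_i)/\sigma_i$ and consider the monic polynomial
\[
p(\zv)=\E\prod_{i\in T}(z_i+Y_i)=\sum_{A\subseteq T}\E\big[Y^A\big]\,\zv^{T\setminus A}.
\]
It is a multiple of $g_{\X\cap T}\big((m_i-\sigma_iz_i)_{i\in T}\big)$, so it is real stable. Write $\ovl p(x)=\prod_j(x+t_j)$. Comparing coefficients gives $\sum_jt_j=0$ and $\sum_{j<l}t_jt_l=-c(T)/2$, and hence $\sum_jt_j^2=c(T)$.

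The functions $Y^A$, for $A\subseteq T$, form an orthonormal basis of $L^2(\nu_T)$. By Parseval's identity and Theorem~\ref{Th:Stable},
\[
\sum_{A\subseteq T}\frac{\prb(\X\cap T=A)^2}{\nu_T(A)}=\sum_{A\subseteq T}\big(\E\,Y^A\big)^2\le\sum_B\big(t^B\big)^2=\prod_j(1+t_j^2)\le e^{c(T)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Paving}]
We use the argument of Berman, Halpern, Kaftal and Weiss \cite{BHKW} for paving non-negative matrices. Since $I-C$ is a correlation matrix, the eigenvalues of $C$ are at most $1$. The Perron--Frobenius theorem, applied to each irreducible block, gives a vector $x$ with positive entries such that $Cx\le x$.

Choose a partition into $r$ parts that minimizes the sum of $c_{ij}x_ix_j$ over the pairs $i,j$ in a common part. Moving one element cannot decrease this sum. So, if $i$ lies in the part $S$, then
\[
\sum_{j\in S}c_{ij}x_j\le\frac{(Cx)_i}{r}\le\frac{x_i}r.
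\]
For every $T\subseteq S$, it follows that
\[
c(T)\le\frac12\sum_{i,j\in T}c_{ij}\Big(\frac{x_j}{x_i}+\frac{x_i}{x_j}\Big)=\sum_{i\in T}\frac1{x_i}\sum_{j\in T}c_{ij}x_j\le\frac{|T|}r.
\]
Lemmas~\ref{Lem:Entropy} and \ref{Lem:ChiSquare} complete the proof.
\end{proof}

\end{document}
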